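\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact Heights of Vector Rogue Waves in Coupled Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how high the rational rogue waves of the focusing $n$-component nonlinear Schr\"odinger equation can be. For any plane-wave background and any order, the intensities reached by a family of rogue waves are dense in an explicit convex set, which depends on only one integer per modulation instability root. The greatest height is therefore the value of a semidefinite program. We solve this program in closed form for all first-order waves from one root on any background, and for waves of every order and type on the background with an $n$-fold root. This gives the vector counterpart of the $2N+1$ law, and in particular the exact heights of the three-component families found by Zhao and Liu.
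\end{abstract}
\maketitle

\section{Introduction}

The height is the first thing one wants to know about a rogue wave (RW). For the scalar nonlinear Schr\"odinger equation (NLS), the Peregrine solution reaches three times its background \cite{Peregrine}, and the fundamental RW of order $N$ reaches $2N+1$ times its background \cite{Akhmediev,Wang}. A sharp amplitude bound is also known for finite-gap solutions \cite{Bertola}.

Coupled systems have many more RWs. On a special background of the three-component NLS, Zhao and Liu found solutions made of one, two or three RWs with a four-petaled shape \cite{ZhaoLiu}. Higher orders \cite{LingGuoZhao} and general backgrounds \cite{LingZhao} followed. The special background was extended to $n$ components in \cite{ZLYK,ZLY}, and its RWs of order $(N_1,\dots,N_n)$ were written as determinants in \cite{ZHFW}. Recent work concentrates on the patterns that these waves form when they split \cite{LinLing,Deng,Chen}.

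Less is known about their heights. The closest results are those of Zhang, Ling, Yan and Konotop \cite{ZLYK,ZLY}. On the special background they maximized one component, and the sum $\sum_j|\psi_j|$, with all entries of the Darboux vector left free. This covers the three-RW family of \cite{ZhaoLiu}. The two-RW family, most of the orders $(N_1,\dots,N_n)$ and all other backgrounds lead to constrained nonconvex problems, for which we know of no published general solution.

In this paper we treat all these cases. The solutions themselves are of a known kind. The new step is to take the squared modulus of the Baker function as the unknown, which makes every constraint linear. The same change of unknown, based on Fej\'er--Riesz factorization, is familiar in filter design \cite{Dumitrescu}.

Section II describes the solutions and states the results on their heights. Section III gives initial data for the highest waves, and Section IV concludes. The proofs are in the Appendices.

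\section{Exact vector rogue wave solutions and their heights}

We study the system
\begin{equation}\label{nls}
i\psi_{j,t}+\psi_{j,xx}+2|\psi|^2\psi_j=0,\qquad j=1,\dots,n,
\end{equation}
where $|\psi|^2=\sum_j|\psi_j|^2$. The seed solution is
\begin{equation}
\psi_{j0}=a_j e^{i(k_jx-k_j^2t+2Pt)},\qquad P=\sum_j a_j^2,
\end{equation}
with $a_j>0$ and distinct real $k_j$. Define
\begin{equation}
\lambda(z)=z-\sum_{j=1}^n\frac{a_j^2}{z-k_j}.
\end{equation}
The derivative $\lambda'$ has $n$ zeros in the upper half-plane, counted with multiplicity. They are the baseband modulation instability roots \cite{LingZhao}, and we call them \emph{roots}.

Choose some distinct roots $\chi_\alpha$, and let $m_\alpha-1$ be their multiplicities. On functions $p(y)e^{i\chi_\alpha y}$ with $p$ a polynomial, the operator
\[
T_\alpha=\lambda(-i\partial_y)-\lambda(\chi_\alpha)
\]
is defined by the Taylor series of $\lambda$ at $\chi_\alpha$. It lowers the degree of $p$ by exactly $m_\alpha$, and it annihilates degrees below $m_\alpha$.

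A \emph{type} assigns to each chosen root a finite nonempty set $D_\alpha$ of positive integers, such that $q\in D_\alpha$ and $q\ge m_\alpha$ imply $q-m_\alpha\in D_\alpha$. No element of $D_\alpha$ is then divisible by $m_\alpha$. We put
\[
h_\alpha=\max D_\alpha .
\]
For one root we drop the index $\alpha$. The order $(N_1,\dots,N_n)$ of \cite{ZHFW} is the type $D=\{mi-I:1\le i\le N_I\}$ with $m=n+1$. The usual count of fundamental RWs in a wave of type $D$ is
\begin{equation}\label{count}
N=\sum_{q\in D}q-\tfrac12|D|(|D|-1).
\end{equation}
We call a type \emph{first order} if $h_\alpha<m_\alpha$ for all $\alpha$.

Let $V_\alpha$ be any $T_\alpha$-invariant space of functions $p(y)e^{i\chi_\alpha y}$ whose set of degrees is $D_\alpha$. The coefficients of the polynomials are the free complex parameters. Take a basis of $V=\bigoplus_\alpha V_\alpha$ as initial data for $if_t+f_{xx}=0$, and collect the solutions in a row $f(x,t)$. Define
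\begin{align}
G&=\int_x^\infty f^\dagger f\,dy,\nonumber\\
\varphi(z;x,t)&=1-f\,G^{-1}\!\int_x^\infty f^\dagger(y,t)\,e^{iz(y-x)}dy,\label{phi}\\
\psi_j&=\psi_{j0}\,\varphi(k_j;x,t).\label{sol}
\end{align}

\begin{proposition}\label{prop}
Eq.~(\ref{sol}) is a smooth solution of Eq.~(\ref{nls}). Each $\psi_j/\psi_{j0}$ is rational in $(x,t)$, and $|\psi_j|\to a_j$ as $x^2+t^2\to\infty$.
\end{proposition}

This is the standard Gram determinant construction \cite{Matveev,OhtaYang,ZHFW}, which also gives the lumps of the KP-I equation \cite{Chakravarty}. We verify it in Appendix A because the proofs rely on the same identities. With complex in place of real parameters, the one-, two- and three-RW families of \cite{ZhaoLiu} are the types $\{1\}$, $\{2\}$ and $\{3\}$ with $m=4$. In what follows, maxima and suprema are taken over all $(x,t)$ and all $V$ of the given type.

\emph{Rogue waves on an arbitrary background}---
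Let $\mathcal S(h)$ be the set of real rational functions $w(z)$ such that
\begin{enumerate}
\item[(i)] $w(\infty)=1$, and the only poles are at $\chi_\alpha$ and $\bar\chi_\alpha$, with order at most $h_\alpha+1$;
\item[(ii)] $\Res_{z=\chi_\alpha}\lambda(z)^l\,w(z)=0$ for all $\alpha$ and all $l\ge0$;
\item[(iii)] $w\ge0$ on the real axis.
\end{enumerate}
Condition (ii) amounts to finitely many linear equations.

\begin{theorem}\label{range}
For every background and every type, $\mathcal S(h)$ is compact and convex. It contains all the functions $w(z)=|\varphi(z;x,t)|^2$, $z$ real, of RWs of this type. Conversely, every $w\in\mathcal S(h)$ whose poles have the exact orders $h_\alpha+1$ arises in this way, and such $w$ are dense in $\mathcal S(h)$. Hence the closure of the set of intensity vectors $(|\psi_1|^2,\dots,|\psi_n|^2)$ is
\[
\{(a_1^2w(k_1),\dots,a_n^2w(k_n)):w\in\mathcal S(h)\}.
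\]
\end{theorem}

The attainable intensities thus depend on the type only through the numbers $h_\alpha$. Condition (iii) says that the numerator of $w$ equals $Z^TXZ$, where $Z=(1,z,z^2,\dots)^T$ and $X$ is a positive semidefinite matrix of size $1+\sum_\alpha(h_\alpha+1)$. The supremum of $|\psi|^2$, or of any $|\psi_j|^2$, is therefore the value of a semidefinite program.

The dual program has a physical meaning. Consider a second background, with finitely many intensities $\nu_i>0$ and real wave numbers $\kappa_i$. It may be focusing ($\varepsilon=1$) or defocusing ($\varepsilon=-1$). Put
\[
\lambda_\nu(z)=z-\varepsilon\sum_i\frac{\nu_i}{z-\kappa_i}.
\]
We say that it \emph{matches} if, near each $\chi_\alpha$, the function $\lambda_\nu$ equals a polynomial in $\lambda$ up to $O((z-\chi_\alpha)^{h_\alpha+1})$. For first-order types this just means that $\chi_\alpha$ is a zero of $\lambda_\nu'$ of multiplicity at least $h_\alpha$.

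\begin{theorem}\label{dual}
The supremum of $|\psi|^2-P$ equals the least power $\sum_i\nu_i$ of a matching defocusing background. The supremum of $P-|\psi|^2$ equals the least power of a matching focusing background.
\end{theorem}

\begin{corollary}\label{dark}
On any background, suppose that all the roots are used and that $h_\alpha\ge m_\alpha-1$ for every $\alpha$. Then $\inf|\psi|=0$.
\end{corollary}

Such a family can make all $n$ components arbitrarily small at one and the same point.

\emph{Rogue waves from one root}---
Suppose that a single root $\chi$ is used. Write $r=\im\chi$, and define $\theta_j\in(0,\pi)$ by $k_j=\re\chi+r\cot\theta_j$. For an integer $d\ge2$ let
\[
R_d=\sqrt{\frac{d^2-1}{3}},\qquad \rho=\sqrt{d^2\sin^2\theta-\sin^2d\theta},
\]
and
\begin{equation}\label{H}
H_d(\theta)=\begin{cases}
|\cos d\theta|+\rho, & \rho|\cos d\theta|\ge\sin^2d\theta,\\[1mm]
d\sin\theta/|\sin d\theta|, &\text{otherwise}.
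\end{cases}
\end{equation}

\begin{theorem}\label{one}
Let $d=h+1$. On any background, every RW from one root satisfies
\begin{equation}\label{bound}
-r^2R_d^2\le|\psi|^2-P\le r^2(d^2+2dR_d).
\end{equation}
For first-order types the lower bound is the infimum, the upper bound is attained, and
\begin{equation}\label{comp}
\sup|\psi_j|=a_jH_d(\theta_j).
\end{equation}
\end{theorem}

For $d=2$ the two cases of Eq.~(\ref{H}) give $4\sin^2\theta-1$ and $1/|\cos\theta|$. They meet at $\cot^2\theta=1/3$, the known boundary between eye-shaped and four-petaled RWs \cite{LingZhao}. Eq.~(\ref{H}) extends this change of regime to multiple RWs.

Eq.~(\ref{count}) gives $h\le N$. So a wave made of $N$ fundamental RWs from one root obeys
\[
\frac{|\psi|^2-P}{r^2}\le(N+1)^2+2(N+1)\sqrt{\frac{N(N+2)}3},
\]
whatever the background and the number of components. The type $\{N\}$ attains this bound when the root has multiplicity at least $N$.

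For first-order types, the sharp lower bound in Eq.~(\ref{bound}) forces $P\ge r^2R_d^2$. The upper bound then gives
\begin{equation}\label{three}
|\psi|\le(1+d/R_d)\sqrt P\le3\sqrt P .
\end{equation}

\emph{Rogue waves of every order}---
Let $m=n+1$, and take the background of \cite{ZLYK,ZLY},
\begin{equation}\label{special}
a_j=\frac r{\sin\theta_j},\qquad k_j=r\cot\theta_j,\qquad\theta_j=\frac{\pi j}m .
\end{equation}
It has the $n$-fold root $\chi=ir$ and the power $P=r^2R_m^2$. Since $m$ does not divide $h$, we can write uniquely
\[
h+1=mM+s,\qquad M\ge0,\quad 2\le s\le m .
\]

\begin{theorem}\label{all}
On the background (\ref{special}), for every $n$ and every type,
\begin{align}
\max|\psi|&=r\Big(mM+\sqrt{R_m^2+s^2+2sR_s}\Big),\label{total}\\
\sup|\psi_j|&=r\,mM+a_jH_s(\theta_j).\label{each}
\end{align}
\end{theorem}

For $n=1$ and order $M+1$, Eq.~(\ref{total}) is the scalar law $(2M+3)r$. For $s=m$, Eq.~(\ref{each}) becomes $a_j+rm(M+1)$. This is the unconstrained case studied in \cite{ZLYK,ZLY}. The cases $2\le s<m$ appear to be new.

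The background of Zhao and Liu is Eq.~(\ref{special}) with $n=3$ and $r=1/\sqrt2$, up to the labeling of the components. Table~\ref{tab} lists all its heights. The height is not governed by the number of RWs. For example, the types $\{1,2,3,7\}$ and $\{2,3,6,7\}$ contain 7 and 12 fundamental RWs, and they have the same greatest height.

\begin{table}[htb]
\caption{\label{tab}Heights on the three-component background with amplitudes $(1,1/\sqrt2,1)$. The columns $s=2,3,4$ are the one-, two- and three-RW families. For a type with $h+1=4M+s$, add $2\sqrt2\,M$ to each entry.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $s=2$ & $s=3$ & $s=4$\\ \hline
$\max|\psi|$ & $\sqrt{13/2}$ & $\sqrt{7+2\sqrt6}$ & $\sqrt{21/2+4\sqrt5}$\\
$\sup|\psi_{1,3}|$ & $\sqrt2$ & $2+1/\sqrt2$ & $1+2\sqrt2$\\
$\sup|\psi_2|$ & $3/\sqrt2$ & $3/\sqrt2$ & $5/\sqrt2$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Possibilities to observe the highest waves}

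Fiber experiments can excite a RW by launching the exact solution, or an approximation to it, ahead of its peak \cite{Kibler}. There $x$ is the retarded time and $t$ is the distance. Our proofs are constructive, so they supply such input signals.

For the first-order type $\{h\}$, the total intensity is greatest at $(x,t)=(0,0)$ when $V$ is spanned by
\begin{equation}\label{opt}
e^{i\chi y}\sum_{l=0}^{h}\big(R_{h+1}+2l-h\big)L_l(2ry),
\end{equation}
where $L_l$ are the Laguerre polynomials. The input is Eq.~(\ref{sol}) evaluated at a negative $t$. For higher orders, Eq.~(\ref{build}) gives the optimal $\varphi$, and Appendix B converts it into a space $V$. On a background that is not tuned to Eq.~(\ref{special}), the semidefinite program supplies $w$ instead.

The bounds also provide a test that needs no parameter fitting. A measured peak above the bound for a given type cannot come from any member of that family.

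\section{Discussion and Conclusion}

We have found the range of intensities of the vector RWs (\ref{sol}) for every number of components, every background and every type. Its closure is convex, and it is fixed by the largest degree at each root. The extreme total intensities are given by the least powers of matching backgrounds. For first-order waves from one root, and for all waves on the maximally degenerate background, the heights are elementary expressions.

In the remaining cases our answer is an exact finite-dimensional convex program, and we have not reduced it to a closed formula. In particular, we do not know whether the factor $3$ in Eq.~(\ref{three}) also bounds first-order waves built on several distinct roots.

\appendix

\section{The solutions}

\emph{The linear equation}---
The matrix $G$ is positive definite. Let $\mathcal L=i\partial_t+\partial_x^2$. For two solutions of $\mathcal Lf=\mathcal Lg=0$ whose product decays as $x\to+\infty$, the function $\Omega=\int_x^\infty\bar fg\,dy$ satisfies $\Omega_x=-\bar fg$ and $\mathcal L\Omega=-2\bar f_xg$.

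Put $F=fG^{-1}$ and $U=Ff^\dagger$. Applying $\mathcal L$ to $FG=f$ gives $\mathcal LF=2U_xF$. For real $z$ let $E=e^{i(zx-z^2t)}$ and $c=\int_x^\infty f^\dagger E\,dy$. Then $E\varphi=E-Fc$, and
\[
\mathcal L(E\varphi)=-2U_xFc+2Ff_x^\dagger E+2F_xf^\dagger E=2U_xE\varphi .
\]
So (\ref{sol}) solves (\ref{nls}) as soon as $|\psi|^2-P=-U_x$. We prove this identity next.

\emph{The reproducing kernel}---
Let $W$ be the space of all sums $K=\sum_\alpha K_\alpha$ with $K_\alpha=p_\alpha(y)e^{i\chi_\alpha y}$ and $\deg p_\alpha\le h_\alpha$. We give it the inner product of $L^2(0,\infty)$. For $K\in W$ define
\[
B_K(g)=g(0)-\int_0^\infty\bar Kg\,dy,\qquad\varphi_K(z)=B_K(e^{izy}).
\]
Write $\varphi^*(z)=\overline{\varphi(\bar z)}$ and $w_K=\varphi_K\varphi_K^*$. Testing on $y^qe^{i\chi_\alpha y}$ shows that
\[
K_\alpha(y)=-i\Res_{z=\chi_\alpha}\varphi_K^*(z)e^{izy}.
\]
Thus $K\mapsto\varphi_K$ is a bijection from $W$ onto the rational functions that equal $1$ at infinity and have poles only at the $\bar\chi_\alpha$, of order at most $h_\alpha+1$. The order of the pole is $\deg p_\alpha+1$. Applying $T_\alpha^l$ and then $B_K$, we obtain
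\begin{equation}\label{key}
B_K(T_\alpha^lK_\alpha)=-i\Res_{z=\chi_\alpha}\,[\lambda(z)-\lambda(\chi_\alpha)]^l\,w_K(z).
\end{equation}

Let $V_{x,t}\subset W$ be the span of the entries of $f(x+y,t)$, regarded as functions of $y$. It has the same type as $V$. Its reproducing kernel at $y=0$ is the unique $K\in V_{x,t}$ such that $B_K=0$ on $V_{x,t}$, namely
\[
K(y)=f(x+y,t)\,G^{-1}f^\dagger(x,t).
\]
Eq.~(\ref{phi}) says that $\varphi=\varphi_K$. Since $T_\alpha^lK_\alpha\in V_{x,t}$, Eq.~(\ref{key}) shows that $w_K\in\mathcal S(h)$.

Let $\mathcal E$ be the real vector space of the functions $v=w-1$ with $w$ real rational and satisfying (i) and (ii). For $v\in\mathcal E$ and real $\kappa$, partial fractions give
\begin{equation}\label{pf}
v(\kappa)=2\re\sum_\alpha\Res_{z=\chi_\alpha}\frac{v(z)}{\kappa-z}.
\end{equation}
Define $u[v]=-2\re\sum_\alpha\Res_{\chi_\alpha}zv$. By (ii) with $l=0$ and $l=1$, Eq.~(\ref{pf}) yields
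\begin{equation}\label{uv}
v(z)=-\frac{u[v]}{z^2}+O(z^{-3}),\qquad\sum_ja_j^2v(k_j)=u[v].
\end{equation}
On the other hand, integration by parts gives $\varphi_K=1-i\bar K(0)/z+\bar K'(0)/z^2+O(z^{-3})$. If $w_K\in\mathcal S(h)$, then $K(0)$ is real, and therefore
\begin{equation}\label{uK}
u[w_K-1]=-2\re K'(0)-K(0)^2 .
\end{equation}
For the kernel of $V_{x,t}$ the right side is $-U_x$, because $G_x=-f^\dagger f$. By Eq.~(\ref{uv}) the left side is $|\psi|^2-P$. This proves the identity.

\emph{Localization}---
The polynomials of $V_{x,t}$ at the root $\chi$ are $e^{\xi\partial_y+it\partial_y^2}p$, where $\xi=x-2\chi t$. This shows that $\varphi$ is rational in $(x,t)$. As $\im\chi>0$, the modulus $|\xi|$ is comparable to $|x|+|t|$.

Put $y=\xi\eta$. A monic $p$ of degree $q$ is mapped to $\xi^q[(1+\eta)^q+O(1/\xi)]$, where the error is meant coefficientwise. The matrix $\binom qi$, with $q\in D$ and $0\le i<|D|$, is invertible by Vandermonde's formula. So there is a basis of the form $\eta^i+\sum_{l\ge|D|}O(1)\eta^l$. After rescaling, this basis is $y^i+O(1/\xi)$.

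Hence $V_{x,t}$ tends to the span of the functions $y^ie^{i\chi_\alpha y}$ with $i<|D_\alpha|$. For this space, $\varphi_K$ has zeros of order at least $|D_\alpha|$ at $\chi_\alpha$ and poles of order at most $|D_\alpha|$ at $\bar\chi_\alpha$. It is therefore $\prod_\alpha[(z-\chi_\alpha)/(z-\bar\chi_\alpha)]^{|D_\alpha|}$, which has modulus one on the real axis. The kernel depends continuously on the space, so $|\psi_j|\to a_j$. This completes the proof of Proposition~\ref{prop}.

\section{Proofs of Theorems \ref{range} and \ref{dual} and of Corollary \ref{dark}}

\emph{Theorem \ref{range}}---
The inclusion in $\mathcal S(h)$ was proved in Appendix A. For the converse, let $w\in\mathcal S(h)$. Over the denominator $\prod_\alpha[(z-\chi_\alpha)(z-\bar\chi_\alpha)]^{h_\alpha+1}$, its numerator is monic and nonnegative on the real axis. So the numerator is $pp^*$ for a monic polynomial $p$. It follows that $w=w_K$, where
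\[
\varphi_K=p\Big/\prod_\alpha(z-\bar\chi_\alpha)^{h_\alpha+1}.
\]
By Eq.~(\ref{key}), $B_K(T_\alpha^lK_\alpha)=0$ for all $l$.

Suppose now that the poles of $w$ have the exact orders. Then $p$ vanishes neither at $\bar\chi_\alpha$ nor at $\chi_\alpha$. So $K_\alpha$ has degree $h_\alpha$, and $B_K(e^{i\chi_\alpha y})=\varphi_K(\chi_\alpha)\ne0$.

Fix a root and drop its index. Take each residue class modulo $m$ that meets $D$, other than the class of $h$. Let $q$ be the largest element of $D$ in that class, and set
\[
g_q=\Big(y^q+\sum_{i=0}^{\lfloor q/m\rfloor}c_iy^{mi}\Big)e^{i\chi y}.
\]
Here $mi<q$, because $m$ does not divide $q$. We impose $B_K(T^lg_q)=0$ for $0\le l\le\lfloor q/m\rfloor$. This system for the $c_i$ is triangular, and its diagonal entries are nonzero multiples of $\varphi_K(\chi)$. So it has a solution.

Let $V_\alpha$ be spanned by all the $T^lg_q$ and all the $T^lK_\alpha$. It is invariant, and its set of degrees is exactly $D_\alpha$. The space $V=\bigoplus V_\alpha$ contains $K$, and $B_K$ vanishes on it. Thus $K$ is its reproducing kernel, and $w=|\varphi(\,\cdot\,;0,0)|^2$ on the real axis.

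For density, choose a local coordinate $\vartheta$ at $\chi$ with $\vartheta^m=\lambda-\lambda(\chi)$. Condition (ii) says exactly that
\begin{equation}\label{local}
v\,dz\ \text{ has no terms }\ \vartheta^{-1-ml}d\vartheta,\quad l\ge0 .
\end{equation}
The term $\vartheta^{-1-h}d\vartheta$ is allowed, since $m$ does not divide $h$. Hence some $v_0\in\mathcal E$ has poles of the exact orders, and after scaling we may assume $1+v_0\in\mathcal S(h)$. For $w\in\mathcal S(h)$, the function $(1-\delta)w+\delta(1+v_0)$ has the exact orders for all small $\delta>0$.

Finally, $\mathcal S(h)$ is closed and convex by its definition. Every reproducing kernel is an orthogonal projection of the kernel $K_0$ of $W$, so $\|K\|\le\|K_0\|$. A dense subset of $\mathcal S(h)$ is therefore bounded, and $\mathcal S(h)$ is compact. $\square$

\emph{Theorem \ref{dual}}---
By Theorem~\ref{range} and Eq.~(\ref{uv}), we have to maximize $-\varepsilon u[w-1]$ over $\mathcal S(h)$. For $v\in\mathcal E$, Eq.~(\ref{pf}) gives
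\[
\varepsilon\sum_i\nu_iv(\kappa_i)=u[v]+2\re\sum_\alpha\Res_{\chi_\alpha}\lambda_\nu v .
\]
By (\ref{local}), the last sum vanishes for all $v\in\mathcal E$ if and only if, at each root, $\lambda_\nu$ has no Taylor terms $\vartheta^i$ with $i\le h$ and $i$ not divisible by $m$. This is the matching condition. For a matching background and $w\in\mathcal S(h)$ we therefore have
\begin{equation}\label{weak}
-\varepsilon u[w-1]=\sum_i\nu_i-\sum_i\nu_iw(\kappa_i)\le\sum_i\nu_i .
\end{equation}

Now let $w_*$ be a maximizer, and let $\kappa_i$ be its finitely many real zeros. We claim that there are $\nu_i\ge0$ with $u[v]=\varepsilon\sum_i\nu_iv(\kappa_i)$ on $\mathcal E$. If not, Farkas' lemma gives $v\in\mathcal E$ with all $v(\kappa_i)\ge0$ and $-\varepsilon u[v]>0$. Adding a small multiple of $1-w_*$ makes all $v(\kappa_i)>0$. Then $w_*+\delta v\in\mathcal S(h)$ for small $\delta>0$, which contradicts maximality.

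The background $(\nu_i,\kappa_i)$, with zero intensities omitted, thus matches. It gives equality in Eq.~(\ref{weak}) at $w_*$. $\square$

\emph{Corollary \ref{dark}}---
We use Nehari's form of the Schwarz lemma \cite{Nehari,Kraus}. Let $\lambda$ be a rational self-map of the upper half-plane that is real on the real axis. Let $g$ be a holomorphic self-map of the half-plane such that $g'$ vanishes at each zero of $\lambda'$ there, with at least the same multiplicity. Then $|g'|/\im g\le|\lambda'|/\im\lambda$.

Since $h_\alpha\ge m_\alpha-1$, every matching focusing background provides such a map $g=\lambda_\nu$. At $z=iy$ we have
\[
y|\lambda'|/\im\lambda=1-2P/y^2+O(y^{-3}),
\]
and the same holds for $\lambda_\nu$ with $\sum_i\nu_i$ in place of $P$. So $\sum_i\nu_i\ge P$. Theorem~\ref{dual} now gives $\sup(P-|\psi|^2)\ge P$. $\square$

\section{Proof of Theorem \ref{one}}

After a Galilean transformation and a rescaling we may take $\chi=i$. By Appendix B, every $w\in\mathcal S(h)$ equals $w_K$ for some $K\in W$ with $B_K(K)=0$, that is,
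\begin{equation}\label{sphere}
K(0)=\|K\|^2 .
\end{equation}
If $h<m$, then $[\lambda-\lambda(\chi)]^lw_K$ is regular at $\chi$ for $l\ge1$. In that case every $K$ satisfying (\ref{sphere}) gives an element of $\mathcal S(h)$. It therefore suffices to optimize over (\ref{sphere}).

The functions $b_l=\sqrt2L_l(2y)e^{-y}$, $0\le l<d$, form an orthonormal basis of $W$. They satisfy
\begin{gather*}
b_l(0)=\sqrt2,\qquad b_l'(0)=-\sqrt2\,(2l+1),\\
\int_0^\infty b_le^{izy}dy=\frac{(1-\zeta)\zeta^l}{\sqrt2},\qquad\zeta=\frac{z-i}{z+i}.
\end{gather*}
The kernel of $W$ is $K_0=\sqrt2\sum_lb_l$, with $K_0(0)=\|K_0\|^2=2d$ and $K_0'(0)=-2d^2$.

Eq.~(\ref{sphere}) says that $2K-K_0$ has norm $\|K_0\|$ and a real value at $0$. Its solutions are thus
\begin{equation}\label{param}
K=\tfrac12\big[(1+\tau)K_0+\sigma\sqrt{2d}\,\eta\big].
\end{equation}
Here $\tau$ is real, $\sigma\ge0$, $\tau^2+\sigma^2=1$, and $\eta$ is any unit vector orthogonal to $K_0$.

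On the orthogonal complement of $K_0$, the functional $\eta\mapsto\eta'(0)$ has squared norm $2\sum_l(2l+1-d)^2=2dR_d^2$. So Eq.~(\ref{uK}) becomes
\[
u=\sigma^2d^2+2\sigma dR_d\,c ,
\]
where $c$ takes every value in $[-1,1]$. The minimum is $-R_d^2$, at $c=-1$ and $\sigma=R_d/d$. The maximum is $d^2+2dR_d$, at $c=\sigma=1$. This proves Eq.~(\ref{bound}) and its sharpness for $h<m$.

The maximizing $K$ is proportional to (\ref{opt}). The maximum increases strictly with $d$, so the corresponding $w$ has a pole of the exact order $d$. By Theorem~\ref{range}, the maximum is attained in every first-order type.

At $z=\cot\theta$ we have $\zeta=e^{-2i\theta}$, and Eq.~(\ref{param}) gives
\[
\varphi_K=\frac{1-\tau}2+\frac{1+\tau}2\zeta^d-\frac{\sigma\sqrt{2d}}2\int_0^\infty\bar\eta\,e^{izy}dy .
\]
The first two terms together have modulus $(1-\sigma^2\sin^2d\theta)^{1/2}$. The largest squared modulus of the integral is
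\[
\frac d2|1-\zeta|^2-\frac{|1-\zeta^d|^2}{2d}=\frac{2\rho^2}d ,
\]
and its phase is arbitrary. Hence
\[
\max|\varphi_K|=\max_{0\le\sigma\le1}\Big[\sqrt{1-\sigma^2\sin^2d\theta}+\sigma\rho\Big].
\]
The bracket is concave in $\sigma$. Its maximum is at $\sigma=1$ when $\rho|\cos d\theta|\ge\sin^2d\theta$. Otherwise the maximum is interior and equals $(1+\rho^2/\sin^2d\theta)^{1/2}$. These are the two cases of Eq.~(\ref{H}). $\square$

\section{Proof of Theorem \ref{all}}

Take $r=1$, and put $d=h+1=mM+s$. At $z=\cot\theta$ we have $\lambda=m\cot m\theta$, as one sees by comparing poles, residues and the behavior at infinity. In the variables $\zeta=e^{-2i\theta}$ and $\beta=\zeta^m$, this gives, for real $z$,
\[
\lambda=im\frac{1+\beta}{1-\beta},\qquad\frac1{\lambda'}=\Big|\frac{1-\zeta^m}{m(1-\zeta)}\Big|^2 .
\]
The point $z=k_j$ corresponds to $\zeta=\omega^j$, where $\omega=e^{-2\pi i/m}$. The functions $\varphi_K$ are exactly the polynomials in $\zeta$ of degree at most $d$ that equal $1$ at $\zeta=1$.

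\emph{Step 1: the constraint}---
For real $\mu$, sum the residues of $w_K/(\lambda-\mu)$ over the sphere. The result is
\[
\sum_{\lambda(z)=\mu}\frac{w_K(z)}{\lambda'(z)}=1+2\re\sum_{l\ge0}\frac{\Res_{z=i}(\lambda-im)^lw_K}{(\mu-im)^{l+1}} .
\]
So (ii) holds if and only if the left side equals $1$ for all real $\mu$. Define
\[
Y(\zeta)=\varphi_K\,\frac{1-\zeta^m}{m(1-\zeta)}=\frac1{\sqrt m}\sum_{l=0}^{m-1}\zeta^l\,y_l(\zeta^m),
\]
and let $\mathbf y(\beta)=(y_0,\dots,y_{m-1})$. The left side above is $\sum_{j=0}^{m-1}|Y(\omega^j\zeta)|^2$, which equals $|\mathbf y(\beta)|^2$ by Parseval's identity.

The conditions $Y(1)=1$ and $Y(\omega^j)=0$ for $1\le j\le n$ mean that $\mathbf y(1)=\mathbf e$, where $\mathbf e=(1,\dots,1)/\sqrt m$. Also $\deg Y\le m(M+1)+s-1$. The admissible $\varphi_K$ therefore correspond one-to-one to the set $\mathcal Y_d$ of vector polynomials $\mathbf y$ such that
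\begin{enumerate}
\item[(a)] $\mathbf y(1)=\mathbf e$, and $|\mathbf y(\beta)|=1$ for $|\beta|=1$;
\item[(b)] $\deg\mathbf y\le M+1$, and the coefficient of $\beta^{M+1}$ lies in $\mathbb C^s$, the span of the first $s$ coordinates.
\end{enumerate}

\emph{Step 2: the amplitudes}---
At $\zeta=\omega^j$ we have $\zeta Y'=-\varphi_K/(1-\omega^j)$, and $|1-\omega^j|=2/a_j$. Hence $a_j|\varphi_K(k_j)|=|\Psi_j|$, where
\[
\Psi(\mathbf y)=2\mathcal F\big[A\mathbf e+m\,\mathbf y'(1)\big].
\]
Here $A=\mathrm{diag}(0,\dots,m-1)$, and $(\mathcal F\mathbf x)_j=m^{-1/2}\sum_l\omega^{jl}x_l$ for $1\le j\le n$. The map $\mathcal F$ annihilates $\mathbf e$, and it maps $\mathbf e^\perp$ unitarily onto $\mathbb C^n$. For any orthogonal projection $Q$,
\begin{equation}\label{half}
|\mathcal FQ\mathbf e|^2=|Q\mathbf e|^2-|Q\mathbf e|^4\le\tfrac14 .
\end{equation}

\emph{Step 3: a Minkowski sum}---
We claim that
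\begin{equation}\label{mink}
\Psi(\mathcal Y_d)=\Psi(\mathcal Y_s)+\{\mathbf b\in\mathbb C^n:|\mathbf b|\le mM\}.
\end{equation}
We use the elementary factorization that goes back to Potapov \cite{Potapov}. Let $\mathbf y$ satisfy (a) and have degree at most $L$, with $L\ge1$. Let $Q$ project onto the span of its coefficient of $\beta^L$. By (a), that coefficient is orthogonal to $\mathbf y(0)$. So $(1-Q+\beta^{-1}Q)\mathbf y$ is a polynomial of degree at most $L-1$, and it again satisfies (a).

Repeating this for $\mathbf y\in\mathcal Y_d$ gives
\[
\mathbf y=(1-Q_0+\beta Q_0)\cdots(1-Q_M+\beta Q_M)\,\mathbf e ,
\]
where the range of $Q_0$ lies in $\mathbb C^s$. The polynomial $\mathbf y^0=(1-Q_0+\beta Q_0)\mathbf e$ belongs to $\mathcal Y_s$, and
\[
\Psi(\mathbf y)=\Psi(\mathbf y^0)+2m\sum_{l=1}^M\mathcal FQ_l\mathbf e .
\]
Eq.~(\ref{half}) now gives one inclusion in (\ref{mink}).

Conversely, the same factorization shows that every element of $\mathcal Y_s$ has the form $\mathbf y^0$. Let $Q$ project onto $\mathbf e\cos\gamma+\mathbf v\sin\gamma$, where $\mathbf v$ is a unit vector orthogonal to $\mathbf e$. Then
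\begin{equation}\label{build}
\mathbf y=(1-Q_0+\beta Q_0)(1-Q+\beta^MQ)\,\mathbf e
\end{equation}
belongs to $\mathcal Y_d$, and $\Psi(\mathbf y)=\Psi(\mathbf y^0)+mM\sin(2\gamma)\,\mathcal F\mathbf v$. The last term fills the ball, which proves (\ref{mink}).

\emph{Step 4: the heights}---
Adding a ball of radius $mM$ increases both $\max|\Psi|$ and $\max|\Psi_j|$ by $mM$. The set $\mathcal Y_s$ corresponds to the first-order case $h=s-1<m$. By Theorem~\ref{one} and $P=R_m^2$, the maxima over it are $(R_m^2+s^2+2sR_s)^{1/2}$ and $a_jH_s(\theta_j)$. Together with Theorem~\ref{range}, this gives Eqs.~(\ref{total}) and (\ref{each}) as suprema.

It remains to show that the supremum in Eq.~(\ref{total}) is attained. Its value exceeds $\sqrt P$ and increases strictly along the admissible values of $d$. By (\ref{local}), the pole order of a nonconstant $w\in\mathcal S(h)$ is itself an admissible value of $d$. A maximizer in $\mathcal S(h)$ must therefore have a pole of the exact order $d$. By Theorem~\ref{range}, it comes from a RW of the given type. $\square$

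\end{document}
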